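\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cSym}{\mathcal{S}\mathit{ym}}
\newcommand{\cSkew}{\mathcal{S}\mathit{kew}}
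\newcommand{\cAlt}{\mathcal{A}\mathit{lt}}
\newcommand{\cEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\cHom}{\mathcal{H}\mathit{om}}
\newcommand{\bA}{\mathbb A}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Srd}{Srd}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Unobstructed Base Schemes]{Base Schemes without Obstructions to Quadratic Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Gille, Neher and Ruether attach a weak and a strong obstruction to an Azumaya algebra with locally quadratic involution, and show that both vanish over an affine base. We determine all regular separated base schemes over which they always vanish, in equal and in mixed characteristic, under a finiteness condition on the ring of global functions. Apart from the elementary cases, only projective curves and punctured affine surfaces occur. For these, the strong obstruction always vanishes exactly when the curve or surface is a splinter, and in characteristic $2$ the weak one always vanishes exactly when it is Frobenius split. For any scheme with an ample family of line bundles, we also find the exact condition for vanishing after every affine base change.
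\medskip

\section*{Introduction}

Let $(\cA,\si)$ be an Azumaya algebra with orthogonal involution over a scheme $S$. A \emph{semi-trace} is a linear form $\tau$ on the symmetric elements of $\cA$ with $\tau(a+\si(a))=\Trd(a)$ for all local sections $a$, and $(\si,\tau)$ is then a \emph{quadratic pair}. Quadratic pairs describe groups of type $D$ when $2$ need not be invertible. They were introduced over fields in \cite{KMRT} and over schemes in \cite{CF}. As in \cite{CF}, ``orthogonal'' means \'etale locally adjoint to a regular symmetric bilinear form.

Gille, Neher and Ruether \cite{GNR} asked when a given involution has a semi-trace. It must be \emph{locally quadratic}, which means that the equation $\ell+\si(\ell)=1$ has local solutions. For such an involution they define a \emph{strong obstruction} $\Omega(\cA,\si)$ and a \emph{weak obstruction} $\omega(\cA,\si)$. By \cite[Theorem B]{GNR}, the first is zero if and only if the equation has a global solution, and the second is zero if and only if there is a semi-trace. Both vanish if $S$ is affine or if $2$ is invertible. The same paper gives examples with $\Omega\ne0$ over powers of an ordinary elliptic curve. It also gives examples with $\omega\neq0$, over a projective variety of characteristic $2$ constructed by Serre and over a scheme which is not flat over $\ZZ$.

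Call $S$ \emph{strongly unobstructed}, respectively \emph{weakly unobstructed}, if $\Omega(\cA,\si)=0$, respectively $\omega(\cA,\si)=0$, for every Azumaya algebra with locally quadratic involution over $S$. The first property implies the second. We study two questions about the range of the affine vanishing theorem.
\begin{enumerate}
\item Which schemes are strongly or weakly unobstructed?
\item Which schemes remain so after every affine base change?
\end{enumerate}

For the first question we put $A=\cO(S)$ and use the following condition.
\begin{itemize}
\item[(Fin)] $S$ is separated and of finite type over $A$, the ring $A$ is noetherian and has a dualizing complex, and if $2=0$ its Frobenius map is finite.
\end{itemize}
It holds for any separated scheme of finite type over $\ZZ$ or over a perfect field whose ring of global functions is finitely generated, in particular for a proper one.

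Recall that an integral noetherian scheme $X$ is a \emph{splinter} if $\cO_X\to\rho_*\cO_{X'}$ splits for every finite surjective $\rho\colon X'\to X$. In positive characteristic it is \emph{Frobenius split} if this holds for the absolute Frobenius $F$. We use the same terms for rings. We write $S_e$ for the locus where a function $e$ is invertible.

\begin{mainthm}\label{thm_A}
A connected regular scheme $S$ satisfying {\rm (Fin)} is strongly unobstructed if and only if one of the following holds.
\begin{enumerate}
\item $S$ is a projective curve over a field of characteristic $2$ and is a splinter.
\item For some $e\in1+2A$ the canonical morphism identifies $S_e$ with
\[
\Spec(A_e)\setminus\{y_1,\dots,y_r\},\qquad r\ge0,
\]
where the $y_i$ are closed points of residue characteristic $2$ whose local rings are two-dimensional splinters.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{thm_B}
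A connected regular scheme $S$ satisfying {\rm (Fin)} is weakly unobstructed if and only if one of the following holds.
\begin{enumerate}
\item $2\ne0$ in $A$.
\item $2=0$ and $S$ is a Frobenius split projective curve over a field.
\item $2=0$ and $S=\Spec(A)\setminus\{y_1,\dots,y_r\}$ with $r\geq0$, where the $y_i$ are closed points whose local rings are two-dimensional and Frobenius split.
\end{enumerate}
\end{mainthm}

The vanishing statements apply to algebras of every degree and Brauer class. For instance, over an ordinary elliptic curve in characteristic $2$ every locally quadratic involution has a semi-trace, while over a supersingular one this fails. The scheme $\PP^1_\ZZ$ is not strongly unobstructed, although all its fibres are. The answer to the second question needs neither regularity nor (Fin).

\begin{mainthm}\label{thm_C}
Let $S$ be a scheme with an ample family of line bundles, and let $\overline S=S\times\Spec(\FF_2)$. In each item the three conditions are equivalent.
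\begin{enumerate}
\item Every scheme affine over $S$ is strongly unobstructed; $\bA^3_S$ is strongly unobstructed; $S_e$ is affine for some $e\in1+2\cO(S)$.
\item Every scheme affine over $S$ is weakly unobstructed; $\bA^3_{\overline S}$ is weakly unobstructed; $\overline S$ is affine.
\end{enumerate}
\end{mainthm}

We have not been able to remove (Fin) from Theorems \ref{thm_A} and \ref{thm_B} altogether. For smooth varieties $X$ over a perfect field of characteristic $2$, Section \ref{sec_examples} leaves just one case undecided: $X$ is quasi-affine of dimension at least three, $\cO(X)$ is not finitely generated, and every closed curve of $X$ is closed in $\Spec(\cO(X))$.

Several ingredients have precedents. The difference between quadratic and bilinear forms over a non-affine base is noted in \cite[\S2.1]{VB}, and the role of Frobenius for orthogonal bundles on curves in characteristic $2$ appears in \cite{Pa}. To restrict the shape of $S$, we show that vanishing of the obstructions forces relations such as $f^2g^2h^2\in(f^3,g^3,h^3)$. These are familiar from Hochster's monomial conjecture \cite{Ho} and from the Brian\c con--Skoda theorem \cite{HH1}. To prove vanishing, we show that every image of $\omega$ in the cohomology of a line bundle is killed by Frobenius, and that every such image of $\Omega$ is killed by a finite cover. Here we borrow the use of additive polynomials from \cite{HH2,Bh}, and the test for splitting by a socle class from \cite{MR,Si}. The extension defined by this class is Auslander's fundamental sequence \cite{Au}, the decomposability of whose middle term was studied in \cite{YK}.

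\subsection*{Contents}
Section \ref{sec_prelim} recalls the obstructions and relates them to forms which may be degenerate. Section \ref{sec_monomial} derives the monomial relations and proves Theorem \ref{thm_C}. Section \ref{sec_shape} uses them to reduce to curves and punctured surfaces. Section \ref{sec_covers} treats Frobenius and finite covers. Theorems \ref{thm_A} and \ref{thm_B} are proved in Section \ref{sec_duality}, and Section \ref{sec_examples} discusses smooth varieties and examples.

\section{Preliminaries}\label{sec_prelim}

\subsection{Conventions}
Sheaves and cohomology are taken on the small Zariski site. A \emph{finite cover} is a finite locally free surjective morphism. If $s,s_1,\dots,s_m$ are global sections of line bundles, the notation $s\in(s_1,\dots,s_m)$ means that $s=\sum a_is_i$ for \emph{global} sections $a_i$ of the appropriate line bundles.

A scheme has an \emph{ample family of line bundles} if it is quasi-compact, quasi-separated, and covered by affine open sets of the form $S_s$, with $s$ a global section of a line bundle. Such sets then form a basis of the topology, and each quasi-coherent module of finite type is a quotient of a finite sum of line bundles. Quasi-projective schemes over a ring have an ample family, and so do regular separated noetherian schemes. See \cite[II, \S2.2]{SGA6}.

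\subsection{The Obstructions}
Let $\si$ be a locally quadratic involution of an Azumaya algebra $\cA$. We write $\cSym$ and $\cSkew$ for the kernels of $1-\si$ and $1+\si$, and $\cAlt$ for the image of $1-\si$. The modules $\cSym$ and $\cAlt$ are locally direct summands of $\cA$. Each is the orthogonal complement of the other for the regular form $\Trd(xy)$, see \cite[Lemmas 2.4 and 2.6]{GNR}. If $2=0$, then $\cSkew=\cSym$. In general $2\,\cSkew\subseteq\cAlt$, so $\cSkew=\cAlt$ if $S$ is integral and $2\ne0$.

Over an affine open cover $\{U_i\}$ there are $\ell_i\in\cA(U_i)$ with $\ell_i+\si(\ell_i)=1$, and $\Trd(\ell_i\,\cdot)$ is a semi-trace over $U_i$, see \cite[\S3]{GNR}. The cocycle $(\ell_j-\ell_i)$ defines
\[
\Omega(\cA,\si)\in H^1(S,\cSkew),\qquad \omega(\cA,\si)\in H^1(S,\cSkew/\cAlt).
\]
The first class is zero exactly when the $\ell_i$ can be chosen to glue. The second is zero exactly when they can be chosen to glue modulo $\cAlt$, which by \cite[Theorem A]{GNR} means that a semi-trace exists. So these classes vanish if and only if their counterparts in \cite{GNR}, defined on the big fppf site, do.

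\begin{lem}\label{lem_easy}
Let $S$ be a scheme.
\begin{enumerate}
\item If $S$ is integral and $2\neq0$, every locally quadratic involution over $S$ has a unique semi-trace.
\item If $\overline S$ is affine, then $S$ is weakly unobstructed.
\item If $S$ is quasi-compact and quasi-separated, and $S_e$ is strongly unobstructed for some $e\in1+2\cO(S)$, then $S$ is strongly unobstructed.
\end{enumerate}
\end{lem}
\begin{proof}
(i): A semi-trace satisfies $2\tau=\Trd$. So the local semi-traces are unique, and they glue.

(ii): The sheaf $\cSkew/\cAlt$ is quasi-coherent and killed by $2$.

(iii): Take a solution of $\ell+\si(\ell)=1$ over $S_e$ and clear denominators. We obtain $\ell'\in\cA(S)$ with $\ell'+\si(\ell')=e^n$ for some $n$. Writing $e^n=1+2a$, we see that $\ell'-a$ is a global solution.
\end{proof}

For a bilinear form $B$ put $B^t(x,y)=B(y,x)$. A form is \emph{even} if it can be written as $B+B^t$ Zariski locally. An alternating form $\beta$ on a vector bundle $\cG$ is locally of the form $C-C^t$. Hence $\beta$ is even when $2=0$. Taking $B=C\otimes\beta$ shows that the form $\beta\otimes\beta$ on $\cG\otimes\cG$ is even over any base.

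\begin{lem}\label{lem_forms}
Let $b$ be an even form, not necessarily regular, on a vector bundle $\cG$ of positive rank, with values in a line bundle $\cL$.
\begin{enumerate}
\item If $S$ is weakly unobstructed, then $b$ is the polar form of a quadratic form $\cG\to\cL$.
\item If $S$ is strongly unobstructed, then $b=B+B^t$ for a global bilinear form $B$.
\end{enumerate}
\end{lem}
\begin{proof}
The form $b(x,x')+\lambda(x')+\lambda'(x)$ on $\cG\oplus\cHom(\cG,\cL)$ is regular and even, and it restricts to $b$ on $\cG$. We may therefore assume that $b$ is regular. Let $\si$ be its adjoint involution on $\cEnd(\cG)$. The formula $B(x,y)=b(x,\ell y)$ identifies bilinear forms with endomorphisms, and $B^t$ corresponds to $\si(\ell)$. So $b=B+B^t$ is equivalent to $\ell+\si(\ell)=1$. This shows that $\si$ is locally quadratic and proves (ii).

For (i), let $\tau$ be a semi-trace. For a local section $x$ of $\cG$, the map $x\,b(x,\cdot)$ is a section of $\cSym\otimes\cL$. Applying $\tau\otimes1$ to it defines a quadratic form $q$. Its polar form is $b$, by \cite[Proposition 3.4(ii)]{GNR} applied where $\cL$ is trivial.
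\end{proof}

\section{Monomial Relations}\label{sec_monomial}

\begin{prop}\label{prop_monomial}
Let $u_1,\dots,u_m$, with $m\ge3$, be global sections of line bundles on a scheme $S$ which have no common zero. Write $(f,g,h)=(u_1,u_2,u_3)$.
\begin{enumerate}
\item If $2=0$ and $S$ is weakly unobstructed, then
\[
fgh\in(f^2,g^2,h^2,u_4^2,\dots,u_m^2).
\]
\item If $S$ is strongly unobstructed, then
\[
(fgh)^2\in(2f^2g^2,\,f^3,g^3,h^3,u_4,\dots,u_m).
\]
\end{enumerate}
\end{prop}
\begin{proof}
Let $u_i$ be a section of $\cL_i$. The cokernel $\cG$ of $(u_i)\colon\cO\to\bigoplus\cL_i$ is a vector bundle. The formula
\[
\beta(x,y)=\det\begin{bmatrix}x_1&x_2&x_3\\ y_1&y_2&y_3\\ f&g&h\end{bmatrix}
\]
defines an alternating form on $\cG$ with values in $\cL=\cL_1\otimes\cL_2\otimes\cL_3$. Let $v_i\in\cG(S)$ be the image of $u_i$ under $\cL_i\to\cG$. Then $\sum v_i=0$ and
\[
\beta(v_1,v_2)=\beta(v_2,v_3)=\beta(v_3,v_1)=fgh,
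\]
while $v_4,\dots,v_m$ lie in the radical of $\beta$.

(i): By Lemma \ref{lem_forms}, $\beta$ is the polar form of a quadratic form $q$. Pulling $q$ back to $\cL_i$ shows that $q(v_i)=a_iu_i^2$ for a global section $a_i$ of $\cL\otimes\cL_i^{-2}$. Hence
\[
0=q\Bigl(\sum v_i\Bigr)=\sum a_iu_i^2+fgh.
\]

(ii): Applying Lemma \ref{lem_forms} to $\beta\otimes\beta$ gives a four-linear form $B$ on $\cG$, with values in $\cL^2$, such that
\begin{equation}\label{eq_four}
B(x,y,x',y')+B(x',y',x,y)=\beta(x,x')\beta(y,y').
\end{equation}
Denote by $[ijkl]$ the class of $B(v_i,v_j,v_k,v_l)$ modulo $(f^3,g^3,h^3,u_4,\dots,u_m)$. This section is a global multiple of $u_iu_ju_ku_l$. So $[ijkl]=0$ if an index exceeds $3$ or if an index occurs at least three times. In particular, we may replace $v_3$ by $-v_1-v_2$ in any position. Expanding gives
\begin{align*}
0=-[2333]&=[2211]+[2121]+[2112],\\
0=-[3133]&=[1122]+[2121]+[2112].
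\end{align*}
Thus $[1122]=[2211]$. By \eqref{eq_four}, the class of $(fgh)^2$ equals $[1122]+[2211]=2\,[1122]$. Since $B(v_1,v_1,v_2,v_2)$ is a multiple of $f^2g^2$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_C}]
In each item the first condition implies the second. The third implies the first by Lemma \ref{lem_easy} and the affine case.

Suppose that $\bA^3_S$ is strongly unobstructed. Choose sections $u_4,\dots,u_m$ of line bundles on $S$ such that the $S_{u_i}$ form an affine cover, and let $f,g,h$ be the coordinates of $\bA^3$. Comparing the coefficients of $(fgh)^2$ in Proposition \ref{prop_monomial}(ii) gives a relation $1=2a+\sum a_iu_i$ on $S$. Put $e_i=a_iu_i\in\cO(S)$ and $e=\sum e_i=1-2a$. The $e_i$ generate the unit ideal of $\cO(S_e)$, and each $(S_e)_{e_i}$ is a principal open subset of the affine scheme $S_{u_i}$. Therefore $S_e$ is affine.

If $\bA^3_{\overline S}$ is weakly unobstructed, we argue in the same way on $\overline S$, using the coefficient of $fgh$ in Proposition \ref{prop_monomial}(i). This time $e=1$.
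\end{proof}

\section{The Shape of an Unobstructed Scheme}\label{sec_shape}

\subsection{Setting}\label{setting_shape}
In this section $S$ is a normal integral separated scheme with an ample family of line bundles. We assume that $A=\cO(S)$ is noetherian and that $\pi\colon S\to Y=\Spec(A)$ is of finite type. We also assume either that $S$ is strongly unobstructed, or that $2=0$ and $S$ is weakly unobstructed. By Proposition \ref{prop_monomial}, sections without a common zero then satisfy
\begin{equation}\label{eq_M}
(fgh)^2\in(f^3,g^3,h^3,u_4,\dots,u_m)\qquad\text{if $f=2$ or if $2=0$.}
\end{equation}
We first use this relation to exclude curves in the fibres of $\pi$.

\begin{lem}\label{lem_fibre}
Let $z$ be a closed point of $S$ and let $y=\pi(z)$. There is no non-zero prime $\fp\subset\cO_z$ which contains $2$ and $y\cO_z$ and has $\dim(\cO_z/\fp)=1$.
\end{lem}
\begin{proof}
Suppose that $\fp$ exists. Choose $0\ne f\in\fp$, taking $f=2$ if $2\ne0$, and choose $g\in\fm_z\setminus\fp$. By Krull's intersection theorem there is $N$ such that $f^2\notin(f^3)+\fp^N$ in $(\cO_z)_\fp$. Let $\fq\subset\cO_z$ be the contraction of this ideal, and put $D=\cO_z/\fq$. As $\fq$ is $\fp$-primary, $D$ is a one-dimensional local ring in which $g$ is not a zero divisor. Moreover $f^3=0$ and $f^2\ne0$ in $D$.

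Fix $n\ge1$. The ideal $J=\fq+(g^{3n})$ defines a closed subscheme of $S$ supported at $z$. Let $u_4,\dots,u_m$ be sections of line bundles generating its ideal sheaf. Write $f=f'/s$ and $g^n=g'/t$, where in each fraction both terms are global sections of one line bundle and the denominator does not vanish at $z$. If $2\ne0$, take $f'=2$ and $s=1$. Put $h=s^2t^2$ and apply \eqref{eq_M} to $f',g',h,u_4,\dots,u_m$. By the choice of $h$, the coefficient of $h^3$ in the resulting relation is a function $a_n\in A$. Dividing by $h^3$ at $z$ gives
\[
a_n\equiv f^2g^{2n}\pmod J.
\]
The image of $a_n$ in $D$ therefore lies in $g^{2n}D$. If it is zero, then $f^2\in g^nD$. So it is non-zero for all large $n$.

On the other hand, the image $C$ of $A_y$ in $D$ is artinian, since $y^N\cO_z\subseteq\fq$. Its ideals $C\cap g^nD$ decrease and have zero intersection, so they are zero for large $n$. This is a contradiction.
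\end{proof}

\begin{thm}\label{thm_shape}
In the setting of {\rm\ref{setting_shape}}, either $S$ is a projective curve over a field of characteristic $2$, or there is $e\in1+2A$ such that $\pi$ identifies $S_e$ with $\Spec(A_e)\setminus\{y_1,\dots,y_r\}$. Here $r\geq0$ and the $y_i$ are maximal ideals of $A$ of height two which contain $2$.
\end{thm}
\begin{proof}
If $2$ is a unit, take $e=0$. Assume from now on that it is not. If $A$ is a field, then $2=0$ and Lemma \ref{lem_fibre} gives $\dim S\le1$. Hence $S$ is affine or is a projective curve. So we may also assume that $A$ is not a field.

\emph{Step 1: $\pi$ is an open immersion near $\overline S$.}
Let $S'\subseteq S$ be the open set where $\pi$ is quasi-finite. Let $0\neq f\in A$, with $f=2$ if $2\ne0$. We claim that the zero locus $V_S(f)$ lies in $S'$. Otherwise $V_S(f)\setminus S'$ has a closed point $z$. The local ring of the fibre at $z$ has positive dimension. It thus has a prime with one-dimensional quotient, whose preimage in $\cO_z$ contains $f$ and contradicts Lemma \ref{lem_fibre}.

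We can choose $f$ to be a non-unit, and then $V_S(f)\ne\emptyset$. So $S'\ne\emptyset$, and the function field of $S$ is finite over the fraction field of $A$. As $A$ is integrally closed in that function field, $\pi$ is birational and $Y$ is normal. By Zariski's main theorem $S'\to Y$ is an open immersion, and we regard $S'$ as a subset of $Y$. A section of a separated morphism is a closed immersion, so $\pi^{-1}(S')=S'$.

If $2\ne0$, the claim says that $\overline S\subseteq S'$. If $2=0$, it shows that $S\setminus S'$ lies over the generic point of $Y$ and is therefore empty. So $\overline S\subseteq S'$ in both cases.

\emph{Step 2: $Z=Y\setminus S'$ has codimension at least two.}
Let $\fp\subset A$ be a prime of height one. The ring of functions on $S\otimes_AA_\fp$ is $A_\fp$, so this scheme is not just the generic point. Hence some $x\in S$ lies over $\fp$. The ring $\cO_x$ dominates the discrete valuation ring $A_\fp$ inside its fraction field, so the two are equal. Thus $\pi$ is quasi-finite at $x$, and $\fp\notin Z$.

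\emph{Step 3: a maximal ideal $y\in Z$ containing $2$ has height two.}
By Step 1, $y\notin\pi(S)$. So the generators of any power of $y$ have no common zero on $S$. Applying \eqref{eq_M} with these as $u_4,\dots,u_m$, and then Krull's intersection theorem, we obtain
\begin{equation}\label{eq_local}
(fgh)^2\in(f^3,g^3,h^3)A_y
\end{equation}
for all $f,g,h\in A$, subject to $f=2$ if $2\ne0$.

Suppose that $y$ has height at least three. Choose a non-zero $f\in y$ as allowed in \eqref{eq_local}, and $g\in y$ outside the minimal primes of $f$. Let $\fp\subseteq y$ be a minimal prime of $(f,g)$. It has height two, so there is $h\in y\setminus\fp$. Put $\fq=(f^3,g^3)A_\fp\cap A_y$. The element $h$ is not a zero divisor modulo $\fq$. Hence \eqref{eq_local}, applied to $f,g,h^n$, gives $f^2g^2\in\fq+h^nA_y$ for all $n$. It follows that $f^2g^2\in\fq$. But $f,g$ is a regular sequence in the two-dimensional normal local ring $A_\fp$, so $f^2g^2\notin(f^3,g^3)A_\fp$. This contradiction, together with Step 2, completes Step 3.

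By Steps 2 and 3, every closed point of $Z\cap V(2)$ is an irreducible component of $Z$. Call these points $y_1,\dots,y_r$. The union of the other components does not meet $V(2)$, so some $e\in1+2A$ vanishes on it. No $y_i$ lies in $\pi(S)$, and $\pi^{-1}(S')=S'$. Therefore $S_e=\Spec(A_e)\setminus\{y_1,\dots,y_r\}$.
\end{proof}

\section{Obstructions and Finite Covers}\label{sec_covers}

\begin{lem}\label{lem_cover}
Let $(x_{ij})$ be a cocycle with values in a line bundle $\cN$, for an open cover $\{U_i\}$ of $S$. Suppose that for some $n\ge1$ there are polynomials
\[
P_i(T)=T^n+a_{i,1}T^{n-1}+\dots+a_{i,n},\qquad a_{i,k}\in\cN^k(U_i),
\]
with $P_j(T+x_{ij})=P_i(T)$ on the overlaps. Then the class of $(x_{ij})$ is killed by a finite cover of $S$.
\end{lem}
\begin{proof}
The equation $P_i=0$ defines a finite cover of $U_i$ inside the total space of $\cN|_{U_i}$. These covers glue along the translations by $x_{ij}$. On the resulting scheme, the tautological sections $T_i$ of $\cN$ satisfy $T_j-T_i=x_{ij}$.
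\end{proof}

\begin{prop}\label{prop_kill}
Let $(\cA,\si)$ be an Azumaya algebra with locally quadratic involution over an integral scheme $S$, and let $\cN$ be a line bundle.
\begin{enumerate}
\item If $2=0$, then $F^*\bigl(w_*\omega(\cA,\si)\bigr)=0$ in $H^1(S,\cN^2)$ for every linear map $w\colon\cSkew/\cAlt\to\cN$.
\item For every linear map $w\colon\cSkew\to\cN$, the class $w_*\Omega(\cA,\si)$ is killed by a finite cover of $S$.
\end{enumerate}
\end{prop}
\begin{proof}
In both parts we regard $w$ as a map on $\cSkew$. Choose an affine open cover $\{U_i\}$ and sections $\ell_i$ with $\ell_i+\si(\ell_i)=1$. The class in question is represented by $x_{ij}=w(\ell_j-\ell_i)$. Since $\cSkew$ is locally a direct summand of $\cA$, there are $m_i\in(\cA\otimes\cN)(U_i)$ with $w=\Trd(m_i\,\cdot)$ over $U_i$. Let $d$ be the degree of $\cA$.

\emph{The case $2=0$.}
Here $\cSkew=\cSym$, so $m_j-m_i$ is a section of $\cAlt\otimes\cN$. The sections $m_i+\si(m_i)$ therefore glue to a global section $s$ of $\cAlt\otimes\cN$. Since $1$ and $s$ are alternating, so are $s^k\cdot1\cdot\si(s^k)$ and $s^k\cdot s\cdot\si(s^k)$. Thus all powers of $s$ are alternating, and hence orthogonal to $\cSym$. For $k\ge0$ we obtain well defined linear maps
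\[
t_k\colon\cAlt\otimes\cN\to\cN^{k+1},\qquad a+\si(a)\mapsto\Trd(s^ka).
\]
Let $\gamma_k\in H^1(S,\cN^{k+1})$ be the class of the cocycle $t_k(m_j-m_i)$. The identity
\[
\Trd(\ell_jm_j)-\Trd(\ell_im_i)=x_{ij}+t_0(m_j-m_i)
\]
shows that $\gamma_0$ is the class of $(x_{ij})$. We claim that
\begin{equation}\label{eq_recursion}
F^*\gamma_k=\gamma_{2k+1}\qquad\text{for all }k\ge0.
\end{equation}

Let $\Srd$ be the second coefficient of the reduced characteristic polynomial. It is invariant under $\si$, it satisfies $\Srd(xy)=\Srd(yx)$, and
\begin{equation}\label{eq_Srd}
\Srd(x+y)=\Srd(x)+\Srd(y)+\Trd(x)\Trd(y)-\Trd(xy).
\end{equation}
Put $r=s^k$, and write locally $y=m_j-m_i=a+\si(a)$. The elements $ra$ and $r\si(a)=\si(ar)$ have the same $\Trd$ and the same $\Srd$. Also $\Trd(r\cdot ar\si(a))=0$, because $r$ is alternating and $ar\si(a)$ is symmetric. So \eqref{eq_Srd} gives
\[
\Srd(ry)=\Trd(ra)^2=t_k(y)^2.
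\]
Furthermore $\Trd(ry)=0$, and
\[
\Trd(rm_i\,ry)=\Trd\bigl(r(m_i+\si(m_i))ra\bigr)=t_{2k+1}(y).
\]
Applying \eqref{eq_Srd} to $rm_j=rm_i+ry$ now yields
\[
\Srd(rm_j)-\Srd(rm_i)=t_k(m_j-m_i)^2+t_{2k+1}(m_j-m_i).
\]
The left side is a coboundary, which proves \eqref{eq_recursion}.

If $w$ vanishes on $\cAlt$, then the $m_i$ are symmetric. Hence $s=0$ and $F^*\gamma_0=\gamma_1=0$. This proves (i).

For (ii), let $\Lambda=\FF_2[a_1,\dots,a_d]$, graded by $\deg a_k=k$. The graded $\Lambda$-module $\Lambda[T]/(T^d+a_1T^{d-1}+\dots+a_d)$ is noetherian. So for some $n\geq1$ it has a relation
\[
T^{2^n-1}=\sum_{0\leq k<n}p_kT^{2^k-1},
\]
with $p_k\in\Lambda$ homogeneous of degree $2^n-2^k$. Substitute the coefficients of the reduced characteristic polynomial of $s$ for the $a_k$. Then $p_k$ becomes a global section of $\cN^{2^n-2^k}$, and by Cayley--Hamilton the relation holds with $s$ in place of $T$. Therefore $\gamma_{2^n-1}=\sum p_k\gamma_{2^k-1}$.

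By \eqref{eq_recursion}, $\gamma_{2^k-1}$ is represented by $(x_{ij}^{2^k})$. Hence the additive polynomial $\psi(T)=T^{2^n}+\sum p_kT^{2^k}$ satisfies $\psi(x_{ij})=b_j-b_i$ for some $b_i\in\cN^{2^n}(U_i)$. Lemma \ref{lem_cover} applies to $P_i=\psi-b_i$.

\emph{The case $2\ne0$.}
We have $d=2\Trd(\ell_i)$. If $d$ is odd, it follows that $2$ is invertible, and then $\Omega(\cA,\si)=0$. Assume that $d$ is even. Let $\tau$ be the unique semi-trace, and let $\cC$ be the Clifford algebra of $(\cA,\si,\tau)$. We need two facts about it, for which see \cite[\S4.2]{CF} or \cite[\S1.3]{Ru}. It is a finite locally free algebra of positive rank, being \'etale locally the even Clifford algebra of a regular quadratic form. It also comes with a linear map $c\colon\cA\to\cC$ such that $c(x)=\tau(x)\cdot1$ for symmetric $x$.

Now $\cSkew=\cAlt$, so $m_j-m_i$ is a section of $\cSym\otimes\cN$. Put
\[
z_i=\Trd(\ell_im_i)\cdot1-c(m_i)\in(\cC\otimes\cN)(U_i).
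\]
By uniqueness $\Trd(\ell_i\,\cdot)=\tau$ on $\cSym$, and so $z_j-z_i=x_{ij}\cdot1$. Lemma \ref{lem_cover} applies to the characteristic polynomials of left multiplication by $z_i$ on $\cC$.
\end{proof}

\section{Curves and Punctured Surfaces}\label{sec_duality}

\subsection{The Socle Class}\label{setting_socle}
We treat two situations together.
\begin{enumerate}[label={\rm(\alph*)}]
\item $X=U$ is a connected regular projective curve over the field $R=\cO(X)$.
\item $X=\Spec(R)$ for a two-dimensional normal noetherian local ring $(R,\fm)$ with a dualizing complex, and $U=X\setminus\{\fm\}$.
\end{enumerate}
We assume that $R$ has residue characteristic $2$, and that its Frobenius map is finite if $2=0$. In both situations $U$ is regular of dimension one and $\cO(U)=R$.

Let $\cK$ be the dualizing sheaf in case (a), and the restriction to $U$ of a canonical module $K_R$ in case (b). It is a line bundle, and $H^1(U,\cK)$ is an injective hull of the residue field of $R$. We fix a generator $\xi$ of its socle.

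\begin{lem}\label{lem_socle}
In the setting of {\rm\ref{setting_socle}} the following hold.
\begin{enumerate}
\item For a vector bundle $\cE$ on $U$ and $0\neq\eta\in H^1(U,\cE)$, there is $w\colon\cE\to\cK$ with $w_*\eta=\xi$.
\item $X$ is a splinter if and only if no finite cover of $U$ kills $\xi$.
\item If $2=0$, then $X$ is Frobenius split if and only if $F^*\xi\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): In case (a) this is Serre duality. In case (b), $M=\cE(U)$ is a finite reflexive $R$-module and $H^1(U,\cE)=H^2_\fm(M)$. Local duality \cite[\S3.5]{BH} says that the natural map
\[
H^2_\fm(M)\to\Hom_R\bigl(\Hom_R(M,K_R),H^2_\fm(K_R)\bigr)
\]
is bijective. So $w_*\eta\ne0$ for some $w$, and a suitable multiple of $w$ sends $\eta$ to $\xi$.

(ii) and (iii): Let $\rho\colon U'\to U$ be a finite cover. If $\cO\to\rho_*\cO$ splits, then $\rho^*\xi\ne0$. Conversely, if $\rho^*\xi\ne0$, then (i) for $\cE=\cK\otimes\rho_*\cO$ gives a map $w\colon\rho_*\cO\to\cO$ with $w(1)\xi=\xi$. So $w(1)$ is a unit of $R$, and $\cO\to\rho_*\cO$ splits.

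It remains to pass between $U$ and $X$. In case (b), a finite cover $U'\to U$ extends to the finite surjection $\Spec(\cO(U'))\to X$. In both cases, a finite surjection onto $X$ may be replaced by a dominating integral component, which is flat over $U$. A splitting over $U$ extends to $X$, since $\cO(U)=R$. This proves (ii), and taking $\rho=F$ proves (iii).
\end{proof}

\begin{thm}\label{thm_vanishing}
In the setting of {\rm\ref{setting_socle}}, if $X$ is a splinter then $U$ is strongly unobstructed. If $2=0$ and $X$ is Frobenius split, then $U$ is weakly unobstructed.
\end{thm}
\begin{proof}
The sheaves $\cSkew$ and $\cSkew/\cAlt$ are vector bundles on $U$. If $\Omega(\cA,\si)\ne0$, Lemma \ref{lem_socle}(i) gives $w$ with $w_*\Omega(\cA,\si)=\xi$. By Proposition \ref{prop_kill}(ii), a finite cover kills $\xi$, so $X$ is not a splinter. In the same way, if $2=0$ and $\omega(\cA,\si)\neq0$, then Proposition \ref{prop_kill}(i) gives $F^*\xi=0$, so $X$ is not Frobenius split.
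\end{proof}

For the converse we use extensions of rank two.

\begin{lem}\label{lem_ranktwo}
Let $S$ be an integral scheme, let $\cN$ be a line bundle, and let $0\to\cN\to\cV\to\cO\to0$ be the extension with class $\eta\in H^1(S,\cN)$.
\begin{enumerate}
\item If $2=0$ and $S$ is weakly unobstructed, then $\eta=a\cdot F^*\eta$ for some global section $a$ of $\cN^{-1}$.
\item If $S$ is strongly unobstructed, then $\cV$ has an endomorphism of trace $1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\beta\colon\cV\times\cV\to\bigwedge^2\cV=\cN$ be the exterior product.

(i): Lemma \ref{lem_forms} gives a quadratic form $q$ with polar form $\beta$. On $\cN$ it has the form $q(x)=ax^2$ with $a\in H^0(S,\cN^{-1})$. Choose local lifts $v_i\in\cV$ of $1$ and put $x_{ij}=v_j-v_i$. Then $q(v_j)-q(v_i)=x_{ij}+ax_{ij}^2$, which proves the claim.

(ii): It suffices to find a bilinear form $C$ with $C-C^t=\beta$. Indeed, if we write $C(x,y)=\beta(x,ty)$, then $C-C^t=\tr(t)\beta$. When $2=0$, Lemma \ref{lem_forms} provides $C$.

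When $2\neq0$, the same lemma gives $\beta\otimes\beta=B+B^t$ on $\cV\otimes\cV$. Define $\epsilon\colon\cN\to\cV\otimes\cV$ by $\epsilon(x\wedge y)=x\otimes y-y\otimes x$. For a local generator $n$ of $\cN$ we have $(\beta\otimes\beta)(\epsilon n,\epsilon n)=2n^2$. As $S$ is integral, $B(\epsilon n,\epsilon n)=n^2$. The rule $B(\epsilon n,x\otimes y)=n\,C(x,y)$ then defines a global form $C$ with $C-C^t=\beta$.
\end{proof}

\begin{lem}\label{lem_trace}
In the setting of {\rm\ref{setting_socle}}, let $0\to\cK\to\cV\to\cO\to0$ be the extension with class $\xi$. If $\cV$ has an endomorphism $t$ of trace $1$, then $X$ is a splinter.
\end{lem}
\begin{proof}
Suppose that a finite cover $U'\to U$ kills $\xi$. Change base to the strict henselization of $R$. The extension stays non-split by faithful flatness. The scheme $U$ stays regular of dimension one, and it is connected because its ring of functions is local. Replace $U'$ by a dominating integral component. Then $\cO(U')$ is a domain which is integral over a henselian local ring, so it is local.

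The polynomial $T^2-T+\det(t)$ is separable over the residue field, which has characteristic $2$. By Hensel's lemma it has two roots whose difference is a unit. So $\cV=\cL_1\oplus\cL_2$ is a sum of two line bundles.

Over $U'$ there is a section $(v_1,v_2)$ of $\cV$ mapping to $1\in\cO(U')$. As this ring is local, one of the $v_i$ maps to a unit. Then $\cL_i\to\cO$ is surjective over $U'$, and hence an isomorphism over $U$. This splits the extension, a contradiction. We conclude by Lemma \ref{lem_socle}(ii).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_A} and \ref{thm_B}]
In Theorem \ref{thm_B} we may assume that $2=0$, by Lemma \ref{lem_easy}(i). Note that then $1+2A=\{1\}$.

\emph{The conditions are sufficient.}
For curves this is Theorem \ref{thm_vanishing}. In the remaining case we may replace $S$ by $S_e$, by Lemma \ref{lem_easy}(iii). So let $S=\Spec(A)\setminus\{y_1,\dots,y_r\}$. By flat base change, an obstruction is zero if its pullback to $S\otimes_AA_y$ is zero for every maximal ideal $y$ of $A$. If $y$ is not one of the $y_i$, this scheme is affine. Otherwise it is the punctured spectrum of $A_y$, and Theorem \ref{thm_vanishing} applies.

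\emph{The conditions are necessary.}
By Theorem \ref{thm_shape}, it only remains to show that $X$ is a splinter, respectively Frobenius split, where $X=S$ is a projective curve or $X=\Spec(A_{y_i})$. We use the notation of \ref{setting_socle}.

In the second case $U=S\otimes_AA_{y_i}$. Write $\cK=\cO_U(D)$ for a divisor $D$. Since $S$ is regular, the closure of $D$ defines a line bundle $\cN$ on $S$ extending $\cK$. We have $H^1(U,\cK)=H^1(S,\cN)\otimes_AA_{y_i}$. So after multiplying $\xi$ by a unit, we may assume that it comes from a class $\eta\in H^1(S,\cN)$. In the first case take $\cN=\cK$ and $\eta=\xi$.

Apply Lemma \ref{lem_ranktwo} to $\eta$ and pull back to $U$. If $S$ is strongly unobstructed, then $X$ is a splinter by Lemma \ref{lem_trace}. If $2=0$ and $S$ is weakly unobstructed, then $\xi=a\cdot F^*\xi$. Hence $F^*\xi\ne0$, and $X$ is Frobenius split by Lemma \ref{lem_socle}(iii).
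\end{proof}

\begin{remark}
Beyond normality, regularity of $S$ was used only to obtain an ample family of line bundles and to extend $\cK$. In particular, Theorem \ref{thm_shape} applies to every normal quasi-projective variety in characteristic $2$ with finitely generated ring of functions. In dimension at least three, such a variety is weakly unobstructed if and only if it is affine.
\end{remark}

\section{Smooth Varieties and Examples}\label{sec_examples}

A variety is an integral separated scheme of finite type over a field. The next result makes no assumption on the ring of functions.

\begin{prop}\label{prop_quasiaffine}
Let $X$ be a weakly unobstructed smooth variety over a perfect field of characteristic $2$.
\begin{enumerate}
\item If $\dim X\ge2$, then $X$ is quasi-affine.
\item If $\dim X\ge3$, then every closed integral curve in $X$ is closed in $\Spec(\cO(X))$.
\end{enumerate}
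\end{prop}
\begin{proof}
(i): Let $z$ be a closed point, and let $s$ be a section of a line bundle $\cM$ such that $X_s$ is an affine neighbourhood of $z$. Choose sections $f,g$ of line bundles whose germs belong to a regular system of parameters at $z$. Let $\cL$ be the line bundle of which $fg$ is a section. The germ of $fg$ is not in the ideal generated by the squares of the parameters. This means that $fg$ does not vanish at $z$ as a section of the vector bundle $F_*\cL$. Hence there are a line bundle $\cP$ and a linear map $\phi\colon F_*\cL\to\cP$ such that $p=\phi(fg)$ does not vanish at $z$. By the projection formula, $\phi$ induces additive maps
\[
H^0(X,\cL\otimes\cN^2)\to H^0(X,\cP\otimes\cN)
\]
for all line bundles $\cN$, and these satisfy $\phi(v^2x)=v\phi(x)$.

Apply Proposition \ref{prop_monomial}(i) to $f$, $g$, $h=(ps)^2$ and sections generating the ideal sheaf of $z$. Let $c$ be the coefficient of $h^2$ in the relation, so that $\phi(c)$ is a section of $\cM^{-1}$. Applying $\phi$ to the relation shows that $p^2s$ and $\phi(c)p^2s^2$ have the same value at $z$. Hence the function $a=\phi(c)s\in\cO(X)$ does not vanish at $z$, and $X_a=(X_s)_a$ is affine. Thus $X$ is quasi-affine.

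(ii): Put $A=\cO(X)$. By (i), $X=\Spec(A)\setminus V(\fa)$ for a finitely generated ideal $\fa$. Let $\fp$ be the generic point of the curve, and suppose that a maximal ideal $y$ contains $\fp+\fa$. The local domain $D=A_y/\fp A_y$ is noetherian of dimension one by the Krull--Akizuki theorem.

As $A_\fp$ is regular of dimension at least two and $X$ is quasi-affine, the argument in (i) gives $f,g\in\fp$ and $\phi\colon F_*\cO\to\cO$ with $p=\phi(fg)\notin\fp$. Choose $h\in\fa\setminus\fp$. Given $n$, choose $N$ with $\fa^ND\subseteq h^{2n}D$. Apply Proposition \ref{prop_monomial}(i) to $f,g,h^{2n}$ and generators of $\fa^N$, and then apply $\phi$. We obtain $ph^n\in h^{2n}D$. So the image of $p$ lies in $\bigcap_nh^nD=0$, a contradiction.
\end{proof}

By a theorem of Nagata, the complement of a closed subset of pure dimension one in a normal affine surface is affine, see \cite[Theorem 3.4]{Br}. A smooth quasi-affine surface is therefore the complement of a finite set in a normal affine surface, and so it satisfies (Fin). Smooth curves also satisfy (Fin). This leaves only the undecided case described in the introduction.

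\begin{cor}\label{cor_varieties}
Let $X$ be a smooth non-affine variety over an algebraically closed field of characteristic $2$. If $X$ is quasi-affine of dimension at least three, assume that $\cO(X)$ is finitely generated.
\begin{enumerate}
\item $X$ is strongly unobstructed if and only if it is $\PP^1$ or the complement of a finite set in an affine surface which is a splinter.
\item $X$ is weakly unobstructed if and only if it is $\PP^1$, an ordinary elliptic curve, or the complement of a finite set in a normal Frobenius split affine surface.
\end{enumerate}
\end{cor}
\begin{proof}
The varieties listed satisfy (Fin), since splinters are normal. So does every weakly unobstructed $X$ as in the statement, by Proposition \ref{prop_quasiaffine}(i) and the preceding paragraph. Thus Theorems \ref{thm_A} and \ref{thm_B} apply. For an affine variety, being a splinter or Frobenius split can be checked on local rings, and both properties hold at smooth points. This settles the surfaces.

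For a projective curve we use Lemma \ref{lem_socle}. In genus at least two, $H^1(X,\cK^2)=0$, so $F^*\xi=0$. In genus one, $F^*\xi\neq0$ exactly when $X$ is ordinary, and multiplication by $2$ is a finite cover killing $H^1(X,\cO)$. On $\PP^1$ the extension with class $\xi$ is $\cO(-1)\oplus\cO(-1)$, so Lemma \ref{lem_trace} applies.
\end{proof}

The surfaces in (i) are exactly the $F$-regular ones, by \cite[Corollary 3.1]{Si}.

\subsection{Three Surface Singularities}
Over an algebraically closed field $k$ of characteristic $2$, let $P\in k[x,y,z]$ define a surface whose only singular point is the origin, and let $X$ be the complement of that point. By Fedder's criterion \cite{Fe}, the surface is Frobenius split if and only if $P\notin(x^2,y^2,z^2)$. All three possible behaviours occur.
\begin{enumerate}[label={\rm(\alph*)}]
\item For $P=xy+z^n$ with $n\geq2$, the coordinate ring is a direct summand of a polynomial ring, and hence a splinter. So $X$ is strongly unobstructed.
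\item For $P=y^2z+xyz+x^3+z^3$, the surface is Frobenius split. It is the cone over an elliptic curve $E$, and the pullback of multiplication by $2$ on $E$ kills the non-zero summand $H^1(E,\cO)$ of $H^1(X,\cO)$. So the surface is not a splinter, and $X$ is weakly but not strongly unobstructed.
\item For $P=z^2+x^3+y^5$, the surface is not Frobenius split. The proof of Lemma \ref{lem_ranktwo}(i) gives a neutral quaternion algebra over $X$ whose canonical involution has no semi-trace.
\end{enumerate}

\subsection{Two Arithmetic Surfaces}
The complement of the point $(2,x)$ in $\Spec(\ZZ[x])$ is strongly unobstructed by Theorem \ref{thm_A}. Indeed, the extension with class $\xi$ is given by the Koszul complex, so its middle term is free and Lemma \ref{lem_trace} applies.

By the same theorem, $\PP^1_\ZZ$ is not strongly unobstructed. To exhibit an algebra, let $x,y$ be homogeneous coordinates and let $\cG$ be the cokernel of
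\[
(2,x,y)\colon\cO\to\cO\oplus\cO(1)\oplus\cO(1).
\]
The form $\beta$ in the proof of Proposition \ref{prop_monomial} is regular in this case. Let $\si$ be the involution of $\cA=\cEnd(\cG\otimes\cG)$ adjoint to $\beta\otimes\beta$. If $\Omega(\cA,\si)$ were zero, that proof would give $4x^2y^2\in(8,x^3,y^3)$ in $\ZZ[x,y]$, which is false. So this algebra of degree $4$ has a unique semi-trace and a non-zero strong obstruction. The obstruction vanishes on every fibre of $\PP^1_\ZZ\to\Spec(\ZZ)$.

\end{document}
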